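\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\ve}{\varepsilon}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\esssup}{esssup}
\DeclareMathOperator{\essinf}{essinf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Optimal ASIP rates for random intermittent maps]{Optimal rates in the almost sure invariance principle for random intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
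\subjclass{Primary: 37H05, 60F17; Secondary: 37D25}

\begin{abstract}
We consider random LSV maps whose parameter $\beta(\cdot)$ has essential infimum $\gamma<1/2$. When the driving process mixes at a sufficient polynomial rate, we prove the quenched almost sure invariance principle (ASIP) with error $o(n^{\gamma+\ve})$, which is the optimal exponent. No upper bound on $\beta(\cdot)$ is imposed. Dragi\v cevi\'c, Hafouta and Lepp\"anen obtained the ASIP, with an unspecified exponent, when $\gamma<1/3$ and $\esssup\beta<1$. In the regime $\esssup\beta<1$ we also find the sharp mixing rate, show that under ergodicity alone even the central limit theorem can fail, and compute the best exponent of Gaussian approximation for every ergodic driving system. The proofs rest on an abstract Koml\'os--Major--Tusn\'ady theorem for inhomogeneous Markov chains.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

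Birkhoff sums of a chaotic map often fluctuate like sums of independent random variables. If the system is exposed to external noise, the single map is replaced by compositions
\[
T_\omega^n=T_{\sigma^{n-1}\omega}\circ\dots\circ T_{\sigma\omega}\circ T_\omega
\]
driven by an ergodic system $(\Omega,\mathcal F,\bP,\sigma)$. One then asks for quenched limit theorems, which hold for almost every fixed $\omega$ (see \cite{Kif}). For fixed $\omega$ the process is not stationary, and the speed at which it forgets its past varies in time.

This variation is pronounced for intermittent maps. We take $T_\omega=T_{\beta(\omega)}$, where
\[
T_\beta(x)=\begin{cases}x(1+2^\beta x^\beta)&0\le x<\frac12,\\ 2x-1&\frac12\le x\le1\end{cases}
\]
is the Liverani--Saussol--Vaienti (LSV) map \cite{LSV}, and we write
\[
\gamma=\essinf\beta(\omega),\qquad \beta_+=\esssup\beta(\omega).
\]
Orbits spend long laminar phases near the neutral fixed point. Small parameters shorten these phases, while a long run of large parameters prolongs them.

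The almost sure invariance principle (ASIP) couples the centered Birkhoff sums $S_n$ with a Brownian motion $W$ so that $S_n-W(\Var S_n)$ is almost surely small. For i.i.d.\ summands with a finite moment of order $p>2$, the best error is $o(n^{1/p})$ \cite{KMT}. For a single LSV map with parameter $\gamma<1/2$, Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM} obtained the error $o(n^\gamma(\log n)^{\gamma+\ve})$ and showed that one cannot take $\ve=0$.

Much less was known for random LSV maps. Su proved the ASIP for ergodic driving when $\beta_+<1/2$ \cite{Su2}, and for i.i.d.\ driving when $\gamma<1/6$ and $\beta_+<1$ \cite{Su1}. The closest work to ours is that of Dragi\v cevi\'c, Hafouta and Lepp\"anen \cite{DHL}. They assume that $\beta_+<1$ and that the parameters are $\alpha$-mixing with $\alpha(n)=O(n^{-\theta})$. They prove the central limit theorem (CLT) when $\gamma<1/2$ and $\theta>2/\gamma-1$. They prove the ASIP, with error $O(n^{1/2-\ve})$ for some small $\ve$, when
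\[
\gamma<\frac13\quad\text{and}\quad\theta>1+\frac{2(1-\gamma)^2}{\gamma(1-3\gamma)};
\]
the last expression is always at least $17$. Rates in distributional limit theorems for these maps appear in \cite{LSVW} and in the recent papers \cite{FW,HL}. Parameters larger than $1$ were studied for i.i.d.\ driving, from the annealed point of view, in \cite{BQT}. To our knowledge, no ASIP error below $n^{1/4}$ was known for random LSV maps.

In this paper we prove the following, for H\"older observables.
\begin{enumerate}[(1)]
\item Let $\gamma<1/2$, let $\beta_+\le\infty$ be arbitrary, and let $\alpha(n)=O(n^{-\theta})$. Then the quenched ASIP holds with error $o(n^{1/p})$ whenever
\[
2<p<\min\Bigl\{\frac1\gamma,\ \theta+\max\Bigl(1,\frac1{\beta_+}\Bigr)\Bigr\}
\]
(Theorem~\ref{main}). In particular, any $\theta>1$ gives the ASIP and the CLT, and exponential mixing gives the error $o(n^{\gamma+\ve})$.
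\item The bound $1/\gamma$ cannot be improved for any driving system. For $\beta_+<1$ the bound $\theta+1/\beta_+$ cannot be improved either, and if $\theta+1/\beta_+<2$ then even the CLT can fail, however small $\gamma$ is (Theorem~\ref{sharp}). Thus the natural guess that ergodicity and $\gamma<1/2$ should suffice is false.
\item Let $\beta_+<1$ and assume only ergodicity. If the return time to $[1/2,1]$ has a finite annealed moment of order $p>2$, then the ASIP holds with error $o(n^{1/p})$. Without any moment assumption, the best exponent of Gaussian approximation is an explicit constant $\kappa\in[\gamma,\beta_+]$ (Theorem~\ref{ergodic}).
\end{enumerate}

The ASIP in \cite{DHL,Su1} relies on martingales and the Skorokhod embedding, which do not go below $n^{1/4}$. We follow instead the general plan of \cite{Kor,CDKM} and represent the orbit as a functional of a Markov chain. Our chain is a different one. It comes from the invariance of monotone densities under convex maps, an observation going back to \cite{LY}, and from Khinchin's representation of such densities as mixtures of uniform ones. It needs no distortion bounds, which is why $\beta(\cdot)$ may be unbounded. Its loss of memory is estimated by coupling, in the spirit of \cite{KL,KL2}. The Gaussian approximation uses the device of Berkes, Liu and Wu \cite{BLW}, who apply Sakhanenko's inequality twice, first conditionally and then unconditionally. Nonstationary versions of \cite{BLW} were given in \cite{KW,BKW} under dependence bounds that are uniform in time. Our abstract theorem (Theorem~\ref{abstract}) needs the bounds only on average over time, and this is what makes a weak mixing assumption sufficient.

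Three points are not settled here. We do not decide the CLT in the borderline case $\theta+1/\beta_+=2$. For a fixed $\beta_+\ge1$ we do not claim that the bound $\theta+1$ is necessary; it is the best bound that does not depend on $\beta_+$. Finally, our observables have uniformly bounded norms, as in the ASIP for LSV maps in \cite{DHL}, whereas the CLT there allows norms in $L^r(\bP)$.

\section{Abstract limit theorems}\label{Abs}

Throughout, $C$ and $c$ denote positive constants whose values may change. Probability spaces are enlarged whenever necessary. The total variation distance $\|\cdot\|$ between probability measures takes values in $[0,1]$.

\begin{assumption}\label{A}
$(\xi_k)_{k\ge0}$ is a Markov chain, not necessarily homogeneous, on a Polish space, and $\cG_k$ is the $\sigma$-algebra generated by $(\xi_j)_{j\ge k}$. Each $X_k$ is $\cG_k$-measurable, with $EX_k=0$ and $|X_k|\le1$.
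\end{assumption}

Put $S_n=\sum_{k<n}X_k$ and $\Sigma_n^2=ES_n^2$. For $0\le i\le k$ define
\begin{gather*}
d(i,k)=E\bigl\|P(\xi_k\in\cdot\mid\xi_i)-P(\xi_k\in\cdot)\bigr\|,\\
e(i,k)=E\bigl|X_i-E[X_i\mid\xi_i,\dots,\xi_k]\bigr|,\qquad
\delta(i,k)=E\bigl|E[X_i\mid\cG_k]\bigr|.
\end{gather*}
Note that $e(i,k)\le2E|X_i-Z|$ for every function $Z$ of $\xi_i,\dots,\xi_k$. This and the Markov property give, for $i\le j\le j'\le k$,
\begin{equation}\label{mono}
d(i,k)\le d(j,j'),\quad e(i,k)\le2e(i,j),\quad |EX_iX_k|\le\delta(i,k)\le e(i,j)+2d(j,k).
\end{equation}

A \emph{rate} is a nondecreasing sequence $b_n\to\infty$ with $b_{n+1}-b_n\to0$. After changing finitely many terms, we always assume that $b_n\ge2$ and $b_{n+1}\le b_n+1$. Given a rate and $q>0$, set
\[
w(i,k)=\frac1{b_k^2}\min\Bigl\{1,\Bigl(\frac{k-i+1}{b_k}\Bigr)^q\Bigr\},\qquad
\|f\|_{b,q}=\sum_{0\le i\le k}w(i,k)f(i,k)
\]
for nonnegative arrays $f$. We write $\|f\|^{\loc}_{b,q}$ for the same sum restricted to the \emph{local} pairs, namely those with $k-i\le b_k$.

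\begin{lemma}\label{sub}
Let $\Phi(i,k)=(i',k')$ be a map which is at most $L$-to-one and satisfies $i\le i'\le k'\le k$ and $k-i+1\le L(k'-i'+1)$. Then $\|f\circ\Phi\|_{b,q}\le L^{q+1}\|f\|_{b,q}$, and likewise for $\|\cdot\|^\loc_{b,q}$.
\end{lemma}

\begin{proof}
Since $b_{k'}\le b_k$, we have $w(i,k)\le L^qw(i',k')$. If $(i,k)$ is local, then $k'-i'\le b_k-(k-k')\le b_{k'}$, so $(i',k')$ is local too.
\end{proof}

Taking $j=\lfloor(i+k)/2\rfloor$ in \eqref{mono} and $L=2$, we get
\begin{equation}\label{delta}
\|\delta\|_{b,q}\le C\|d+e\|_{b,q},\qquad \|\delta\|^\loc_{b,q}\le C\|d+e\|^\loc_{b,q}.
\end{equation}

\subsection{Moment bounds}
We will use the elementary inequality
\begin{equation}\label{elem}
\Bigl(\sum_{l\ge0}y_l\Bigr)^{q+1}\le(q+1)\sum_{l\ge0}(l+1)^qy_l,\qquad y_l\in[0,1],
\end{equation}
which follows by telescoping. The next lemma does not use the Markov property.

\begin{lemma}\label{moment}
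Let $X_k$ be centered, bounded by $1$ and adapted to a decreasing filtration $(\cG_k)$. For every $q>0$ and every interval $I$ of $m$ integers,
\[
E\Bigl|\sum_{k\in I}X_k\Bigr|^{2q+2}\le C_q\,m^q\sum_{i,k\in I,\ i\le k}(k-i+1)^q\,\delta(i,k).
\]
\end{lemma}

\begin{proof}
Put $r=2q+2$. Rio's inequality \cite[Theorem 2.5]{Rio}, in the form \cite[Proposition 4]{DD} and read in reversed time, states that
\[
\Bigl\|\sum_{k\in I}X_k\Bigr\|_{L^r}^2\le2r\sum_{k\in I}\ \max_{j\in I,\ j\le k}\Bigl\|X_k\sum_{i=j}^kE[X_i\mid\cG_k]\Bigr\|_{L^{q+1}}.
\]
Raise this to the power $q+1$, apply Jensen's inequality to the sum over $k$, and use \eqref{elem} with $y_l=|E[X_{k-l}\mid\cG_k]|$.
\end{proof}

\subsection{Almost sure invariance principle}

\begin{theorem}\label{abstract}
Let Assumption~\ref{A} hold, let $(b_n)$ be a rate and let $q>0$.
\begin{enumerate}[(i)]
\item If $\|d+e\|^\loc_{b,q}<\infty$, then there are a standard Brownian motion $W$ and a deterministic nondecreasing sequence $v_n\ge0$ such that $S_n-W(v_n)=o(b_n)$ a.s.
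\item If $\|d+e\|_{b,q}<\infty$, then there is a standard Brownian motion $W$ such that $S_n-W(\Sigma_n^2)=o(b_n)$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to prove both claims with $O(b_n)$ in place of $o(b_n)$. Indeed, choose $\ve_k\le1$ decreasing to $0$ so slowly that $\ve_kb_k\to\infty$ and that the series in the hypothesis still converges when its $(i,k)$ term is multiplied by $\ve_k^{-2-q}$. Then $b_k'=\max\{2,\ve_0b_0,\dots,\ve_kb_k\}$ is a rate which satisfies the same hypothesis, and $b_k'=o(b_k)$.

\emph{Step 1: blocks.} Let
\[
n_0=0,\quad m_j=\lfloor b_{n_j}/2\rfloor,\quad n_{j+1}=n_j+m_j,\quad I_j=[n_j,n_{j+1}),\quad Y_j=\sum_{k\in I_j}X_k.
\]
Then $m_j\le m_{j+1}\le Cm_j$, and $b_k$ is comparable to $m_j$ on $I_j$. Put $r=2q+2$ and
\[
\tilde Y_j=\sum_{i\in I_j}E[X_i\mid\xi_i,\dots,\xi_{n_{j+2}}].
\]
We claim that
\begin{equation}\label{three}
\sum_jd(n_j,n_{j+1})<\infty,\qquad\sum_j\frac{E|Y_j-\tilde Y_j|}{m_j}<\infty,\qquad\sum_j\frac{E|Y_j|^r}{m_j^r}<\infty.
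\end{equation}
For the first series, average the inequality $d(n_j,n_{j+1})\le d(i,k)$ over $i$ in the first third and $k$ in the last third of $I_j$. For the second, average $e(i,n_{j+2})\le2e(i,k)$, where $i\in I_j$, over $k$ in the second half of $I_{j+1}$. In both cases the pairs $(i,k)$ are local and $w(i,k)\ge cm_j^{-2}$. The third series converges by Lemma~\ref{moment} and \eqref{delta}.

\emph{Step 2: an independent skeleton.} Let $Z_j=\xi_{n_j}$ and $Z_0^*=Z_0$. As in Berbee's lemma \cite{Ber}, generate $(Z_{j+1},Z_{j+1}^*)$ given the past by a maximal coupling of $P(Z_{j+1}\in\cdot\mid Z_j)$ and $P(Z_{j+1}\in\cdot)$. Then the $Z_j^*$ are independent and $P(Z_{j+1}\ne Z_{j+1}^*)=d(n_j,n_{j+1})$. By the Markov property, the rest of the chain can be filled in as
\[
(\xi_k)_{n_j\le k\le n_{j+1}}=\Gamma_j(Z_j,Z_{j+1},U_j),
\]
where the $\Gamma_j$ are measurable and the $U_j$ are i.i.d.\ and independent of all $Z_i,Z_i^*$.

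Thus $\tilde Y_j$ is a function, bounded by $m_j$, of $Z_j,Z_{j+1},Z_{j+2},U_j,U_{j+1}$. Let $Y_j^*$ be the same function with $Z^*$ in place of $Z$, and let $V_j=Y_j^*-EY_j^*$. Then $|V_j|\le2m_j$, and \eqref{three} gives
\begin{equation}\label{YV}
\sum_j\frac{E|Y_j-V_j|}{m_j}<\infty,\qquad\sum_j\frac{E|V_j|^r}{m_j^r}<\infty.
\end{equation}
By Kronecker's lemma, $\sum_{i<j}(Y_i-V_i)=o(m_j)$ a.s.

\emph{Step 3: Gaussian approximation.} The variables $\eta_j=(Z_{2j}^*,U_{2j},Z_{2j+1}^*,U_{2j+1})$ are independent, and $V_{2j}+V_{2j+1}$ is a function of $(\eta_j,\eta_{j+1})$. Lemma~\ref{factor} in Appendix~B therefore yields independent centered Gaussian variables $N_j$ such that, almost surely,
\begin{equation}\label{gauss}
S_n=\sum_{j<J}N_j+O(m_{6J})\qquad\text{for }n\in[n_{6J},n_{6J+6}).
\end{equation}
Here we also used $|X_k|\le1$. This proves (i). The same lemma gives
\begin{equation}\label{RJ}
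\Var\sum_{j<6J}V_j=\sum_{j<J}\Var N_j+R_J,\qquad R_J\ge0,\qquad\sum_J\Bigl(\frac{R_J}{m_{6J}^2}\Bigr)^{q+1}<\infty.
\end{equation}

\emph{Step 4: the variance.} Assume now that $\|d+e\|_{b,q}<\infty$. Let $A_j=\Sigma_{n_j}^2-\Var\sum_{i<j}V_i$. Since $V_i$ and $V_j$ are independent when $i<j-2$,
\[
|A_{j+1}-A_j|\le Cm_j\sum_{i=j-2}^jE|Y_i-V_i|+2\sum_{k\in I_j}\sum_{i<n_{j-2}}\delta(i,k).
\]
In the double sum $w(i,k)\ge cm_j^{-2}$. Hence $\sum_j|A_{j+1}-A_j|/m_j^2<\infty$ by \eqref{delta} and \eqref{YV}.

Next, for $n\in[n_{6J},n_{6J+6})$,
\[
|\Sigma_n^2-\Sigma_{n_{6J}}^2|\le\Delta_J:=2\sum_{n_{6J}\le k<n_{6J+6}}\ \sum_{i\le k}\delta(i,k).
\]
The nonlocal pairs contribute a summable sequence to $\Delta_J/m_{6J}^2$. By Jensen's inequality and \eqref{elem}, the $(q+1)$-th power of the contribution of the local pairs is at most $C\sum w(i,k)\delta(i,k)$, summed over those pairs. Therefore $\sum_J(\Delta_J/m_{6J}^2)^{q+1}<\infty$.

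By \eqref{RJ}, $\Sigma_n^2$ is within $R_J+\Delta_J$ of $\sum_{j<J}\Var N_j+A_{6J}$. Claim (ii) now follows from \eqref{gauss} and Lemma~\ref{clock}.
\end{proof}

\section{Quenched limit theorems for random LSV maps}\label{LSVsec}

Let $(\Omega,\mathcal F,\bP,\sigma)$ be an invertible ergodic probability preserving system, and let $\beta\colon\Omega\to(0,\infty)$ be measurable with $\gamma<1$. We denote expectation with respect to $\bP$ by $\bE$, and we usually drop $\omega$ from the notation. For $k\in\mathbb Z$ let $\beta_k=\beta(\sigma^k\omega)$, and let $g_k\colon[0,1]\to[0,1/2]$ be the inverse of the left branch of $T_{\beta_k}$. It is increasing and concave, with $(2+\beta_k)^{-1}\le g_k'\le1$. Set
\[
G_{i,k}=g_i\circ\dots\circ g_{k-1},\qquad a_{i,k}=G_{i,k}(1).
\]
Up to a null set, an orbit stays in $[0,1/2)$ at the times $i,\dots,k-1$ exactly when it lies in $[0,a_{i,k})$ at time $i$.

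Let $0<B\le1$. If $y=T_B(x)$ with $0<x<1/2$ and $z=(2x)^B$, then
\[
x^{-B}-y^{-B}=2^B\,\frac{1-(1+z)^{-B}}{z}\in[2^B-1,2].
\]
Since $g_k(y)\le y$ and $g_k(y)$ increases with $\beta_k$, it follows that
\begin{gather}
G_{i,k}(y)\le\bigl(y^{-B}+(2^B-1)\,\#\{j\in[i,k):\beta_j\le B\}\bigr)^{-1/B},\label{up}\\
a_{i,k}\ge(1+2(k-i))^{-1/B}\qquad\text{if }\beta_j\ge B\text{ for all }j\in[i,k).\label{low}
\end{gather}

The transfer operator of $T_{\beta_k}$ with respect to Lebesgue measure is $\cL_k=\cL_k^{(0)}+\cL_k^{(1)}$, where
\[
\cL_k^{(0)}f=g_k'\cdot f\circ g_k,\qquad(\cL_k^{(1)}f)(y)=\tfrac12f\bigl(\tfrac{1+y}2\bigr).
\]
Both summands preserve the nonnegative nonincreasing functions on $(0,1)$. A nonincreasing probability density $f$ is at most $2$ on $[1/2,1)$, and so
\begin{equation}\label{mass}
\int_0^y\cL_kf\le\int_0^{g_k(y)}f+y.
\end{equation}

\begin{proposition}\label{dens}
There is a measurable family of nonincreasing probability densities $h_\omega$ such that, for $\bP$-a.e.\ $\omega$, the measures $d\mu_\omega=h_\omega\,dx$ satisfy
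\begin{equation}\label{hbound}
(T_\omega)_*\mu_\omega=\mu_{\sigma\omega},\qquad\mu_\omega[0,y]\le\sum_{j\le0}G_{j,0}(y),\qquad\inf h_\omega>0.
\end{equation}
If $\beta_+<1$, then $\mu_\omega[0,y]\le Cy^{1-\beta_+}$ and $h_\omega\ge c$, uniformly in $\omega$.
\end{proposition}

\begin{proof}
By Birkhoff's theorem and \eqref{up} with $B\in(\gamma,1)$, the sum $H_\omega(y)=\sum_{j\le0}G_{j,0}(y)$ is a.s.\ finite and tends to $0$ as $y\to0$. Let $\mathcal K\subset L^1(\bP\times\Leb)$ consist of the families of nonincreasing probability densities with $\int_0^yf_\omega\le H_\omega(y)$ for all $y$. This set is closed and convex, and it contains $1$. It is uniformly integrable, since $\int_Ff\le\bE\min\{1,H_\omega(\Leb F_\omega)\}$ for measurable sets $F$ with fibers $F_\omega$. Hence it is weakly compact. By \eqref{mass} it is invariant under $(f_\omega)\mapsto(\cL_{-1}f_{\sigma^{-1}\omega})$, so the Markov--Kakutani theorem gives a fixed point $h$.

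Choose $n$ with $\sum_{j\le-n}a_{j,0}\le1/2$. Then $\mu_{\sigma^{-n}\omega}[0,a_{-n,0}]\le1/2$, so by monotonicity $h_{\sigma^{-n}\omega}\ge1/2$ on $(0,a_{-n,0})$. Therefore
\[
h_\omega\ge\tfrac12G_{-n,0}'\ge\tfrac12\prod_{j=-n}^{-1}(2+\beta_j)^{-1}.
\]
The uniform bounds follow from \eqref{up} with $B=\beta_+$.
\end{proof}

We fix such a family. When $\beta_+<1$ it is the one used in \cite{DHL}, because the equivariant absolutely continuous family is then unique \cite[Proposition 9]{DGTS}. Write $h_k=h_{\sigma^k\omega}$, $\mu_k=\mu_{\sigma^k\omega}$ and $x_k=T_\omega^k(x)$, where $x$ has law $\mu_0$.

An \emph{observable} is a measurable function $\varphi\colon\Omega\times[0,1]\to\mathbb R$ such that the H\"older norms $\|\varphi_\omega\|_{C^\chi}$ are essentially bounded for some $\chi\in(0,1]$. With $\varphi_k=\varphi_{\sigma^k\omega}$, set
\[
X_k=\varphi_k(x_k)-\mu_k(\varphi_k),\qquad S_n^\omega=\sum_{k<n}X_k,\qquad\Sigma_{\omega,n}^2=\int(S_n^\omega)^2\,d\mu_\omega.
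\]
We say that \emph{the ASIP holds with error $o(b_n)$} if, for every observable and $\bP$-a.e.\ $\omega$, there is a standard Brownian motion $W$ on an extension of $([0,1],\mu_\omega)$ such that
\[
S_n^\omega-W(\Sigma_{\omega,n}^2)=o(b_n)\quad\text{a.s.}
\]
A \emph{Gaussian approximation} is the weaker statement in which $\Sigma^2_{\omega,n}$ is replaced by arbitrary numbers $v_n(\omega)\ge0$.

The dependence in the system is governed by the probabilities of laminar phases,
\begin{equation}\label{rho}
\rho(i,k):=\mu_0\bigl(x_j<\tfrac12\text{ for }i\le j<k\bigr)\le\sum_{j\le i}a_{j,k},
\end{equation}
where the inequality comes from \eqref{hbound}. Fix $N\ge1$ and $B_*\ge1$. We call a time $n\ge0$ \emph{good} if
\begin{equation}\label{good}
\sum_{0\le j\le n-N}a_{j,n}\le\frac14\qquad\text{and}\qquad\beta_j\le B_*\ \text{ for }\max(0,n-N)\le j<n.
\end{equation}
Let $\rho^*(i,k)=\rho(i,n)$, where $n$ is the last good time with $i<n<k$, and let $\rho^*(i,k)=1$ if there is no such time. Then $\rho\le\rho^*$. If $\beta_+<1$, we take $B_*=1$ and $N$ so large that all times are good, which is possible by \eqref{up}. In that case
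\begin{equation}\label{allgood}
\rho^*(i,k)=\rho(i,k-1)\qquad\text{for }k>i.
\end{equation}

The following memory loss estimate concerns a single sequence of maps.

\begin{theorem}\label{memory}
Let $(\beta_k)_{k\ge0}$ be positive numbers such that $a_{i,k}\to0$ as $k\to\infty$ for each $i$. Let $x_0$ have a nonincreasing density, and let $\|\varphi_k\|_{C^\chi}\le1/2$. Then there is a Markov chain, of which $x_0$ is a function, such that Assumption~\ref{A} holds for $X_k=\varphi_k(x_k)-E\varphi_k(x_k)$ and
\begin{equation}\label{ml}
d(i,k)+e(i,k)\le C\sum_{r\ge1}\lambda^r\rho^*(k_{r+1},k_r),\qquad k_1=k,\quad k_{r+1}=k_r-\Bigl\lfloor\frac{k-i}{2r^2}\Bigr\rfloor.
\end{equation}
Here $C$ and $\lambda\in(0,1)$ depend only on $N$, $B_*$ and $\chi$. Consequently
\[
\|d+e\|_{b,q}\le C_q\|\rho^*\|_{b,q},\qquad\|d+e\|^\loc_{b,q}\le C_q\|\rho^*\|^\loc_{b,q}.
\]
\end{theorem}

The proof is in Appendix~A. By \eqref{up} and Birkhoff's theorem, the result applies to $\bP$-a.e.\ $\omega$ after rescaling $\varphi$.

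\begin{corollary}\label{reduce}
Let $p>2$, and suppose that $\bE\rho^*(i,k)\le\bar\rho(k-i+1)$ for all $0\le i\le k$.
\begin{enumerate}[(i)]
\item If $\sum_ll^{p-2}\bar\rho(l)<\infty$, then the ASIP holds with error $o(n^{1/p})$.
\item If $\bar\rho(l)=O(l^{1-p})$, then the ASIP holds with error $o(b_n)$ for every rate with $\sum_nb_n^{-p}<\infty$.
\end{enumerate}
In both cases $\Sigma_{\omega,n}^2/n$ converges $\bP$-a.s.\ to a finite constant $\Sigma^2$.
\end{corollary}

\begin{proof}
We have
\[
\bE\|\rho^*\|_{b,p}\le\sum_{k\ge0}\sum_{l\ge1}b_k^{-2}\min\{1,(l/b_k)^p\}\,\bar\rho(l).
\]
In case (i), with $b_k=(k+2^p)^{1/p}$, the sum over $k$ is $O(l^{p-2}\bar\rho(l))$. In case (ii), the sum over $l$ is $O(b_k^{-p})$. Hence $\|\rho^*\|_{b,p}<\infty$ for a.e.\ $\omega$, and Theorems~\ref{memory} and~\ref{abstract}(ii) give the ASIP.

Let $c_l(\omega)=\int X_0X_l\,d\mu_\omega$. Since $\bar\rho$ is summable, \eqref{mono} and \eqref{ml} give $\sum_l\bE|c_l|<\infty$. Apply Birkhoff's theorem to $c_0,\dots,c_L$ and to $\sum_{l>L}|c_l|$, and let $L\to\infty$. This gives $\Sigma^2_{\omega,n}/n\to\bE c_0+2\sum_{l\ge1}\bE c_l$.
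\end{proof}

\begin{remark}
Consider a deterministic sequence with $\sup_k\beta_k\le1/p<1/2$, and let $x_0$ be uniformly distributed. Then \eqref{up} and \eqref{mass} give $\rho^*(i,k)=O((k-i+1)^{1-p})$. So the ASIP holds with error $o(b_n)$ whenever $\sum_nb_n^{-p}<\infty$, without any assumption on the growth of the variance.
\end{remark}

\subsection{$\alpha$-mixing driving process}
Let $\alpha(n)$ be the supremum of $|\bP(F\cap F')-\bP(F)\bP(F')|$ over events $F$ determined by $(\beta_j)_{j\le0}$ and $F'$ determined by $(\beta_j)_{j\ge n}$. The following is our main result.

\begin{theorem}\label{main}
Let $p>2$ and $\bP(\beta\le1/p)>0$. Suppose that $\alpha(n)=O(n^{-\theta})$ with $\theta\ge0$ and
\begin{equation}\label{threshold}
\theta+\max(1,1/\beta_+)\ge p,
\end{equation}
where $\beta_+=\infty$ is allowed. Then $\Sigma_{\omega,n}^2/n$ converges $\bP$-a.s.\ to a finite constant $\Sigma^2$, and the ASIP holds with error $o(b_n)$ for every rate with $\sum_nb_n^{-p}<\infty$. In particular, it holds with error $o\bigl(n^{1/p}(\log n)^{1/p+\ve}\bigr)$ for every $\ve>0$.
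\end{theorem}

Statement (1) of the introduction follows by applying the theorem with a slightly larger $p$. As usual, the quenched CLT, its functional version and the law of the iterated logarithm are consequences. When $\beta_+\le1/p$ we can take $\theta=0$, so that no mixing is required.

\begin{proof}
Put $\pi=\bP(\beta\le1/p)$. Choose $N$ such that
\[
\sum_{n\ge N}\bigl(1+(2^{1/p}-1)\pi n/2\bigr)^{-p}\le\frac14,
\]
and then $B_*\ge1$ such that $N\,\bP(\beta>B_*)<\pi/2$. The bounded stationary sequence
\[
\psi_j=\mathbf 1_{\{\beta_j\le1/p\}}-\frac\pi2-N\,\mathbf 1_{\{\beta_j>B_*\}}
\]
has mean $\bar\psi>0$. Let $\Psi(i,k)=\sum_{i\le j<k}\psi_j$, and let $\mathcal E(l,k)$ be the event that $\Psi(k-n,k)>0$ for all $n\ge l$. We claim that
\begin{equation}\label{LD}
\bP(\mathcal E(l,k)^c)\le Cl^{-\theta}.
\end{equation}

We may assume that $\theta>0$. Apply Lemma~\ref{moment} with $q=\theta$ to a multiple of $\psi_j-\bar\psi$, with $\cG_k$ generated by $(\beta_j)_{j\ge k}$. Here $\delta(i,k)\le4\alpha(k-i)$ for $i<k$, so $\bE|\Psi(0,n)-n\bar\psi|^{2\theta+2}\le Cn^{\theta+2}$. By Markov's inequality,
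\[
\bP\bigl(\Psi(k-n,k)\le n\bar\psi/2\bigr)\le Cn^{-\theta}.
\]
Fix $\ve>0$ with $\ve\sup|\psi_0|\le\bar\psi/2$. If $\mathcal E(l,k)$ fails, then $\Psi(k-n,k)\le n\bar\psi/2$ for some $n$ of the form $\lceil(1+\ve)^jl\rceil$ with $j\ge0$. Summing over $j$ proves \eqref{LD}.

On $\mathcal E(l,k)$, each interval $[k-n,k)$ with $n\ge l$ contains at least $\pi n/2$ parameters not exceeding $1/p$. By \eqref{up} and \eqref{rho},
\begin{equation}\label{onE}
a_{k-l,k}\le Cl^{-p}\quad\text{and}\quad\rho(k-l,k)\le Cl^{1-p}\qquad\text{on }\mathcal E(l,k).
\end{equation}

Suppose first that $\beta_+<1$. Then $a_{0,l}\le Cl^{-1/\beta_+}$ for a.e.\ $\omega$, so
\[
\bE a_{0,l}\le Cl^{-p}+Cl^{-\theta-1/\beta_+}\le Cl^{-p}.
\]
By \eqref{rho} and \eqref{allgood}, Corollary~\ref{reduce}(ii) applies.

Suppose now that $\beta_+\ge1$, so that $\theta\ge p-1$. We use the argument of Pliss' lemma to show that on $\mathcal E(l,k)$, with $k\ge l$, there is a good time in $(k-l,k]$. Let $n$ maximize $\Psi(k-l,n)$ over this interval. Then $\Psi(j,n)\ge0$ for every $j<n$. For $j>k-l$ this follows from the choice of $n$, and for $j\le k-l$ it holds because $\Psi(j,n)\ge\Psi(j,k)>0$. By \eqref{up} and the choice of $N$, the first condition in \eqref{good} is satisfied. So is the second, since a parameter larger than $B_*$ in $[n-N,n)$ would make $\Psi(n-N,n)$ negative.

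Finally, let $k-i\ge3$ and $l=\lfloor(k-i-1)/2\rfloor$. On $\mathcal E(l,i+l)\cap\mathcal E(l,i+2l)$ there is a good time in $(i+l,k)$, and hence $\rho^*(i,k)\le\rho(i,i+l)\le Cl^{1-p}$ by \eqref{onE}. Together with \eqref{LD}, this gives $\bE\rho^*(i,k)\le Cl^{1-p}$, and Corollary~\ref{reduce}(ii) applies again.
\end{proof}

\subsection{Optimality}
All lower bounds will be obtained for the Lipschitz observables
\[
\phi_\ve(x)=\min(x/\ve,1),\qquad0<\ve<1,
\]
which do not depend on $\omega$. As in \cite{CDKM}, the obstruction is the occurrence of long laminar phases. Let
\[
E_{n,l}=\{x_{n-1}\ge1/2,\ x_n<a_{n,n+l}\}.
\]
For $0<y\le1$ and $1\le n<n'$ we have
\begin{equation}\label{quasi}
\mu_0(x_{n-1}\ge\tfrac12,\ x_n<y)\ge\tfrac y2\inf h_{n-1},\qquad
\mu_0(E_{n,l}\cap E_{n',l'})\le\mu_0(E_{n,l})\,a_{n',n'+l'}.
\end{equation}
To see the second bound, note that the intersection is null unless $n'>n+l$. In that case the conditional density of $x_{n'-1}$ given $E_{n,l}$ is nonincreasing, and hence at most $2$ on $[1/2,1)$. Similarly, $\mu_0(E_{n,l})\le a_{n,n+l}$.

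\begin{lemma}\label{obstruct}
Fix $\omega$, a rate $(b_n)$ and integers $l_n\ge1$ with $l_n/b_n\to\infty$. Suppose that $\mathcal N\subset\mathbb N$ satisfies $\sum_{n\in\mathcal N}a_{n,n+l_n}=\infty$ and that, for some $c>0$ and all $n\in\mathcal N$,
\begin{equation}\label{Ncond}
h_{n-1}\ge c\qquad\text{and}\qquad\frac1{l_n}\sum_{n\le k<n+l_n}\mu_k[0,\ve]\le\frac14.
\end{equation}
Then $\phi_\ve$ has no Gaussian approximation with error $O(b_n)$ at $\omega$.
\end{lemma}

\begin{proof}
Suppose that $S_n^\omega-W(v_n)=O(b_n)$ a.s. For $n\in\mathcal N$ put
\[
Y_n=\frac{S^\omega_{n+l_n}-S^\omega_n}{l_n},\qquad Z_n=\frac{W(v_{n+l_n})-W(v_n)}{l_n}.
\]
Since $b_{n+l_n}=b_n+o(l_n)=o(l_n)$, we have $Y_n-Z_n\to0$ a.s. By \eqref{Ncond}, $Y_n\le1/4$ everywhere, and so $\limsup Z_n\le1/4$ a.s. As $W$ and $-W$ have the same law, $\liminf Z_n\ge-1/4$ a.s. Hence $\liminf Y_n\ge-1/4$ a.s.

Now let $F_n=\{x_{n-1}\ge1/2,\ x_n<G_{n,n+l_n}(\ve/4)\}\subset E_{n,l_n}$. On $F_n$ we have $\phi_\ve(x_k)\le1/4$ for $n\le k<n+l_n$, so $Y_n\le-1/2$. By concavity, $G_{n,n+l_n}(\ve/4)\ge\frac\ve4a_{n,n+l_n}$. Thus \eqref{quasi} gives $\sum_{n\in\mathcal N}\mu_0(F_n)=\infty$ and $\mu_0(F_n\cap F_{n'})\le C\mu_0(F_n)\mu_0(F_{n'})$ for distinct $n,n'\in\mathcal N$. By the Kochen--Stone lemma, infinitely many $F_n$ occur with positive probability. This is a contradiction.
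\end{proof}

When $\beta_+<1$, Proposition~\ref{dens} provides $\ve$ such that $\mu_\omega[0,\ve]\le1/4$ for a.e.\ $\omega$. For this $\ve$, condition \eqref{Ncond} holds for all $n\ge1$.

\begin{theorem}\label{sharp}
\begin{enumerate}[(i)]
\item Let the driving system be arbitrary and let $0<\gamma<1$. There is $\ve>0$ such that, for every rate with $\sum_nb_n^{-1/\gamma}=\infty$ and $\bP$-a.e.\ $\omega$, the observable $\phi_\ve$ has no Gaussian approximation with error $O(b_n)$.
\item Let $0<\gamma<B<1$, $\theta>0$ and $p=\theta+1/B$. There is an ergodic driving system with $\alpha(n)=O(n^{-\theta})$, for which $\beta$ takes exactly the values $\gamma$ and $B$, such that the conclusion of (i) holds for every rate with $\sum_nb_n^{-p}=\infty$.
\item If $p<2$ in (ii), then for $\bP$-a.e.\ $\omega$ the sequence $S_n^\omega/\sqrt n$ associated with $\phi_\ve$ is not tight under $\mu_\omega$.
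\end{enumerate}
\end{theorem}

In particular, suppose that $\bP(\beta=\gamma)>0$ and that \eqref{threshold} holds with $p=1/\gamma>2$. Then the ASIP holds with error $o(b_n)$ \emph{if and only if} $\sum_nb_n^{-1/\gamma}<\infty$.

\begin{proof}
In (i) put $p=1/\gamma$. In both (i) and (ii), the Abel--Dini theorem shows that the nondecreasing sequence $l_n=\lceil b_n(\sum_{k\le n}b_k^{-p})^{1/p}\rceil$ satisfies $l_n/b_n\to\infty$ and $\sum_nl_n^{-p}=\infty$.

(i) Choose $\ve$ and $c$ with $\bE\mu_\omega[0,\ve]\le1/16$ and $\bP(h_\omega\ge c)\ge3/4$. By the maximal ergodic theorem, $\sup_ll^{-1}\sum_{0\le k<l}\mu_k[0,\ve]\le1/4$ with probability at least $3/4$. By Birkhoff's theorem, for a.e.\ $\omega$ the set $\mathcal N$ of times satisfying \eqref{Ncond} has positive lower density. Since $l_n$ is monotone, \eqref{low} gives
\[
\sum_{n\in\mathcal N}a_{n,n+l_n}\ge c\sum_{n\in\mathcal N}l_n^{-p}=\infty,
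\]
and Lemma~\ref{obstruct} applies.

(ii) Consider the Markov chain on $\{0,1,2,\dots\}$ which moves from $j$ to $j+1$ with probability $\bigl(\frac{j+1}{j+2}\bigr)^{1+\theta}$ and to $0$ otherwise. Its stationary law is proportional to $(j+1)^{-1-\theta}$. Let the driving system be the two-sided stationary chain, with $\beta_k=\gamma$ if the chain is at $0$ at time $k$, and $\beta_k=B$ otherwise.

The probability of jumping to $0$ decreases in $j$. So two copies driven by the same uniform variables stay ordered, and they coincide once the larger one has visited $0$. A stationary copy avoids $0$ for $n$ steps with probability $O(n^{-\theta})$. Starting the two copies independently, we get $\alpha(n)=O(n^{-\theta})$.

The gaps $L_1,L_2,\dots$ between successive visits to $0$ after time $0$ are i.i.d., with $\bP(L_j>l)=(l+1)^{-1-\theta}$. Fix an integer $K>\bE L_1$. Almost surely, for all large $j$, the $j$-th gap ends before time $Kj$. If moreover $L_j>2l_{Kj}$, then this gap contains at least $l_{Kj}$ times $n$ such that $\beta_k=B$ on $[n,n+l_{Kj})$. For these times $a_{n,n+l_n}\ge cl_{Kj}^{-1/B}$ by \eqref{low}. Hence, for any nonincreasing weights $c_n\in(0,1]$,
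\[
\sum_nc_na_{n,n+l_n}\ge c\sum_{j\ge j_0(\omega)}c_{Kj}\,l_{Kj}^{1-1/B}\,\mathbf 1_{\{L_j>2l_{Kj}\}}.
\]
The summands on the right are independent and bounded, and their means are comparable to $c_{Kj}l_{Kj}^{-p}$. Therefore, for every nondecreasing sequence $(l_n)$ of positive integers,
\begin{equation}\label{diverge}
\sum_nc_nl_n^{-p}=\infty\quad\Longrightarrow\quad\sum_nc_na_{n,n+l_n}=\infty\quad\bP\text{-a.s.}
\end{equation}
Take $c_n=1$ and apply Lemma~\ref{obstruct}.

(iii) Choose $u\in(1/2,1/p)$ and use \eqref{diverge} with $l_n=\lceil n^u\rceil$ and $c_n=n^{up-1}$. Since $up<1$, for a.e.\ $\omega$ there are infinitely many powers of two $M$ with $\sum_{M/4\le n<M/2}a_{n,n+l_n}\ge1$. For such $M$, \eqref{quasi} and the Chung--Erd\H os inequality show that
\[
E_M=\bigcup_{M/4\le n<M/2}E_{n,l_n}
\]
has probability at least $c$.

We use the chain $\xi_k=(s_{k-1},t_k)$ of Appendix~A. It has the following properties: $s_k=\mathbf 1_{\{x_k\ge1/2\}}$; given $\xi_0,\dots,\xi_k$, the point $x_k$ is uniform on $(0,t_k)$; and $s_k=1$ implies $t_k>1/2$. Let $\tilde S_k=E[S_k^\omega\mid\xi_0,\dots,\xi_k]$. We claim that $|S_k^\omega-\tilde S_k|\le C$.

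Take two orbits with the same symbols $s_0,\dots,s_{k-1}$, and sum their distances backwards in time. The final run of zeros contributes at most $\sum_{j\le k}a_{j,k}\le C$. Suppose that the $r$-th symbol $1$ from the end occurs at time $i$. The two points then lie in $[1/2,1]$, at distance at most $2^{-r}$. By concavity, this time and the preceding run of zeros contribute at most
\[
2^{-r}\sum_{j\le i}G_{j,i}'(1/2)\le2^{1-r}\sum_{j\le i}a_{j,i}\le C2^{-r}.
\]
Summing over $r$ proves the claim, since $\phi_\ve$ is Lipschitz.

Suppose that $S_n^\omega/\sqrt n$ is tight. On $\{t_k\ge1/2\}$ the conditional density of $x_k$ is at most $2\le Ch_k$. Hence there is $K'$ such that, for all $k\le M$,
\[
P\bigl(|S^\omega_M-S^\omega_k|\le K'\sqrt M\bigm|\xi_0,\dots,\xi_k\bigr)\ge\tfrac12\qquad\text{on }\{t_k\ge1/2\}.
\]
Put $L=l_{M/4}$. Let $k^*$ be the first $k\le M$ such that $|\tilde S_k|\ge L/4$ and either $t_k\ge1/2$ or $k=M$. Conditioning on the past at this stopping time gives
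\begin{equation}\label{ott}
P\bigl(|S_M^\omega|\ge L/4-C-K'\sqrt M\bigr)\ge\tfrac12P(k^*\le M).
\end{equation}
On $E_{n,l_n}\subset E_M$, let $k'$ be the minimum of $M$ and the first time after $n$ at which the orbit is in $[1/2,1]$. For large $M$ we have $k'-n\ge L$, and $x_k\le a_{k,k'}$ for $n\le k<k'$. Since $\mu_k(\phi_\ve)\ge3/4$, it follows that $S^\omega_{k'}-S^\omega_{n-1}\le C-3L/4$. So for large $M$ one of $|\tilde S_{n-1}|$ and $|\tilde S_{k'}|$ is at least $L/4$, and therefore $k^*\le M$. Thus the right-hand side of \eqref{ott} is at least $c/2$ for infinitely many $M$. As $L/\sqrt M\to\infty$, this contradicts tightness.
\end{proof}

\subsection{Ergodic driving process}
We now assume that $\beta_+<1$ and make no mixing assumption. Let $\tau_\omega$ be the first return time to $[1/2,1]$, so that
\[
\Leb\{x\in[1/2,1]:\tau_\omega(x)>l\}=\tfrac12a_{1,l+1}.
\]
Define
\[
\kappa=\inf\Bigl\{u>0:\ \sum_{n\ge1}a_{n,n+\lceil n^u\rceil}<\infty\Bigr\}.
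\]
Since $a_{n,k}$ decreases in $k$, we have $\kappa(\sigma\omega)\ge\kappa(\omega)$. By ergodicity, $\kappa$ is a.s.\ constant. By \eqref{up} and \eqref{low}, $\gamma\le\kappa\le\beta_+$.

\begin{theorem}\label{ergodic}
Let $\beta_+<1$.
\begin{enumerate}[(i)]
\item If $p>2$ and $\bE\int_{1/2}^1\tau_\omega^p\,dx<\infty$, then $\Sigma_{\omega,n}^2/n$ converges $\bP$-a.s.\ to a finite constant and the ASIP holds with error $o(n^{1/p})$.
\item Let $v>\kappa$. Then for $\bP$-a.e.\ $\omega$ every observable has a Gaussian approximation with error $o(n^v)$.
\item There is $\ve>0$ such that, for $0<v<\kappa$ and $\bP$-a.e.\ $\omega$, the observable $\phi_\ve$ has no Gaussian approximation with error $O(n^v)$.
\end{enumerate}
\end{theorem}

For (ii) we need to control long laminar phases in terms of shorter ones.

\begin{lemma}\label{scaling}
Let $\beta_+<1$, $l\ge1$ and $D=k-j\ge2l$. Then
\[
a_{j,k}\le C\Bigl(\frac lD\Bigr)^{1/\beta_+}\frac1D\sum_{n=j}^{k-l}a_{n,n+l}.
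\]
\end{lemma}

\begin{proof}
Write $B=\beta_+$, and let $y$ be twice the average of the numbers $a_{n,n+l}$, $j\le n\le k-l$. We have to show that $a_{j,k}\le Cy(l/D)^{1/B}$. If $y>1/2$ this follows from \eqref{up}, so let $y\le1/2$. At least half of the indices $n$ satisfy $a_{n,n+l}\le y$. Passing to a residue class modulo $l$, we find at least $D/(4l)$ disjoint intervals $I=[n,n+l)\subset[j,k)$ with $a_{n,n+l}\le y$.

Fix such an interval. The points $z_i=G_{i,n+l}(1)$ increase from $z_n\le y$ to $1$, and $z_{i+1}=z_i(1+(2z_i)^{\beta_i})$. Following them until they first reach $2y$, we get $\prod_{i\in I}(1+(4y)^{\beta_i})\ge2$. Hence $\sum_{i\in I}(4y)^{\beta_i}\ge\log2$.

Now let $x\in(0,1]$ and $x'=G_{n,n+l}(x)\le y$. Then
\[
\frac x{x'}\ge1+\sum_{i\in I}(2x')^{\beta_i}\ge1+\Bigl(\frac{x'}{2y}\Bigr)^B\log2.
\]
Since $1-(1+z)^{-B}\ge(1-2^{-B})z$ on $[0,1]$, this gives $(x')^{-B}-x^{-B}\ge cy^{-B}$. Adding over the disjoint intervals yields $a_{j,k}^{-B}\ge c(D/l)y^{-B}$.
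\end{proof}

\begin{proof}[Proof of Theorem~\ref{ergodic}]
(i) The hypothesis means that $\sum_nn^{p-1}\bE a_{0,n}<\infty$. By \eqref{rho} and \eqref{allgood}, Corollary~\ref{reduce}(i) applies with $\bar\rho(l)=\sum_{n\ge\max(l-2,0)}\bE a_{0,n}$.

(ii) We may assume that $v<1$. Choose $u\in(\kappa,v)$ and $q>1/(v-u)$, and let $b_k=k^v$ for large $k$. By Theorems~\ref{memory} and~\ref{abstract}(i), it suffices to show that $\|\rho^*\|^\loc_{b,q}<\infty$ for a.e.\ $\omega$. In what follows, constants may depend on $\omega$.

Let $M$ be a large power of two, let $l=\lceil M^u\rceil$, and consider the local pairs $(i,k)$ with $M/2<k\le M$. Those with $k-i\le4l$ contribute $O(M^{1-(v-u)q})$. By \eqref{rho} and \eqref{allgood}, the others contribute at most
\[
CM^{-v}\sum_{M/2\le k<M}\ \sum_{j\le k-4l}a_{j,k}.
\]
We split the double sum according to the sign of $j$.

Take $B\in(\gamma,v)$. By Birkhoff's theorem and \eqref{up}, $\sum_{j\le0}a_{j,k}\le Ck^{1-1/B}$. So the terms with $j\le0$ add up to at most $CM^{2-1/B}\le CM^B$.

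For $j\ge1$ we use Lemma~\ref{scaling}. Each $n$ belongs to at most $D$ intervals $[j,k)$ of length $D$, so these terms add up to at most
\[
C\sum_{1\le n\le M}a_{n,n+l}\sum_{D\ge4l}\Bigl(\frac lD\Bigr)^{1/\beta_+}\le Cl\sum_{n\ge1}a_{n,n+\lceil n^u\rceil}\le CM^u.
\]
The total contribution is $O(M^{1-(v-u)q}+M^{B-v}+M^{u-v})$, which is summable over the powers of two.

(iii) Apply Lemma~\ref{obstruct} with $\mathcal N=\{1,2,\dots\}$ and $l_n=\lceil n^u\rceil$, where $v<u<\kappa$.
\end{proof}

\section*{Appendix A: Proof of Theorem \ref{memory}}

\subsection*{Step 1: the Markov chain}
For $t\in(0,1]$ let $u_t=t^{-1}\mathbf 1_{(0,t)}$. Every nonnegative, nonincreasing and integrable function $f$ on $(0,1)$ can be written as $f=\int u_t\,\nu_f(dt)$ a.e., for a unique finite measure $\nu_f$ on $(0,1]$. Namely, $\nu_f(dt)=-t\,df(t)$ on $(0,1)$ and $\nu_f\{1\}=\inf f$. The total mass of $\nu_f$ is $\int f$.

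Let $h_0$ be the density of $x_0$. We define a Markov chain $\xi_k=(s_{k-1},t_k)$ on $\{0,1\}\times(0,1]$ by taking $s_{-1}=0$, letting $t_0$ have law $\nu_{h_0}$, and setting
\[
P(s_k=s,\ t_{k+1}\in\cdot\mid\xi_0,\dots,\xi_k)=\nu_{\cL_k^{(s)}u_{t_k}}.
\]
The transition depends only on $t_k$. Also, $s_k=1$ implies $t_k>1/2$, because $\cL_k^{(1)}u_t=0$ for $t\le1/2$.

Suppose that the chain is started at time $i$ with $t_i$ of law $\nu_f$. By uniqueness of the representation and induction,
\[
P(s_i=\epsilon_i,\dots,s_{k-1}=\epsilon_{k-1},\ t_k\in\cdot)=\nu_{\cL_{k-1}^{(\epsilon_{k-1})}\cdots\cL_i^{(\epsilon_i)}f}.
\]
Taking total masses, we see that $(s_j)_{j\ge i}$ is distributed as the itinerary $(\mathbf 1_{\{x_j\ge1/2\}})_{j\ge i}$ of a point $x_i$ with density $f$. Evaluating at $\{1\}$ and summing over the words gives
\begin{equation}\label{atom}
P(t_k=1)=\inf\cL_{k-1}\cdots\cL_if.
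\end{equation}

The left inverse branches do not increase distances, and the right one halves them. So two orbits with the same symbols on $[i,k)$ are, at time $i$, within distance $2^{-(s_i+\dots+s_{k-1})}$. Since $a_{i,k}\to0$, almost every itinerary contains infinitely many ones and therefore determines its orbit. We may thus realize the orbit as a function of the chain, with $x_i$ determined by $(s_j)_{j\ge i}$, and Assumption~\ref{A} holds. By the Markov property, $x_k$ has conditional density $u_{t_k}$ given $\xi_0,\dots,\xi_k$.

\subsection*{Step 2: regeneration at good times}
Let $n$ be good and put $c_*=\frac12(2+B_*)^{-N}$. We claim that
\begin{equation}\label{minor}
P(t_n=1\mid t_i=t)\ge c_*\qquad\text{for all }0\le i<n\text{ and }t\ge1/2.
\end{equation}
We use \eqref{atom} and the inequality $\cL_{n-1}\cdots\cL_jf\ge G_{j,n}'\cdot f\circ G_{j,n}$, noting that $G_{j,n}'\ge2c_*$ for $j\ge n-N$.

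If $i\ge n-N$, the claim follows because $u_t\ge1$ on $(0,1/2)$. If $i<n-N$, let $f=\cL_{n-N-1}\cdots\cL_iu_t$. By \eqref{mass} and \eqref{good},
\[
\int_0^{a_{n-N,n}}f\le2a_{i,n}+\sum_{i<j\le n-N}a_{j,n}\le\frac12.
\]
Since $f$ is a nonincreasing probability density, $f\ge1/2$ on $(0,a_{n-N,n})$. This proves \eqref{minor}.

\subsection*{Step 3: contraction}
We show that
\begin{equation}\label{contract}
d(i,k)\le(1-c_*)\,d(i,j)+2\rho^*(j,k)\qquad\text{for }i\le j\le k.
\end{equation}
This is trivial if there is no good time in $(j,k)$. Otherwise let $n$ be the last one.

Let $\pi$ and $\pi'$ be two laws for $\xi_j$, and suppose that $D=\|\pi-\pi'\|>0$. Write $\pi-\pi'=D(\bar\pi-\bar\pi')$, with probability measures satisfying $D\bar\pi\le\pi$ and $D\bar\pi'\le\pi'$. Let $\rho_\pi$ and $\rho_{\pi'}$ be the probabilities that $s_j=\dots=s_{n-1}=0$ under $\pi$ and $\pi'$. By the strong Markov property and \eqref{minor},
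\[
P_{\bar\pi}(t_n=1)\ge c_*\,P_{\bar\pi}\bigl(t_l\ge\tfrac12\text{ for some }l\in[j,n)\bigr)\ge c_*(1-\rho_\pi/D),
\]
and likewise for $\bar\pi'$. So the two laws of $t_n$ share an atom of mass at least $c_*(1-(\rho_\pi+\rho_{\pi'})/D)$. Since $k>n$, the law of $\xi_k$ is obtained from that of $t_n$ by a Markov kernel. Hence the laws of $\xi_k$ under $\pi$ and $\pi'$ are at distance at most
\[
(1-c_*)D+\rho_\pi+\rho_{\pi'}.
\]
This also holds when $D=0$. Take $\pi=P(\xi_j\in\cdot\mid\xi_i)$ and $\pi'=P(\xi_j\in\cdot)$, and take expectations. Both $\rho_\pi$ and $\rho_{\pi'}$ have mean $\rho(j,n)=\rho^*(j,k)$, so \eqref{contract} follows.

\subsection*{Step 4: conclusion}
Since $\sum_r(2r^2)^{-1}<1$, all the times $k_r$ in \eqref{ml} lie in $[i,k]$. Iterating \eqref{contract} gives
\[
d(i,k)\le2\sum_{r\ge1}(1-c_*)^{r-1}\rho^*(k_{r+1},k_r).
\]
Next, let $r$ be the first index such that no symbol $1$ occurs in $[k_{r+1},k_r)$. It exists because these intervals are eventually empty. Then $s_i+\dots+s_{k-1}\ge r-1$. By Step~1 and H\"older continuity,
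\[
e(i,k)\le C\,E\,2^{-\chi(s_i+\dots+s_{k-1})}\le C\sum_{r\ge1}2^{-\chi(r-1)}\rho(k_{r+1},k_r).
\]
This proves \eqref{ml}.

Finally, for fixed $r$ the map $(i,k)\mapsto(k_{r+1},k_r)$ satisfies the hypotheses of Lemma~\ref{sub} with $L=2r^2$. Indeed, the image leaves at most $2r^2$ possible values for $k-i$, and each of them determines $(i,k)$. The norm bounds follow because $\sum_r\lambda^r(2r^2)^{q+1}<\infty$. \qed

\section*{Appendix B: Auxiliary lemmas on Gaussian approximation}

Throughout this appendix $r>2$, and $m_j\to\infty$ is a positive sequence with $m_j\le m_{j+1}\le Cm_j$. We use Sakhanenko's inequality \cite{Sak} (see also \cite{Shao}): independent centered variables $Y_1,\dots,Y_n\in L^r$ can be coupled with independent centered Gaussian variables $N_j$ of the same variances so that
\begin{equation}\label{sak}
E\max_{k\le n}\Bigl|\sum_{j\le k}(Y_j-N_j)\Bigr|^r\le C_r\sum_{j\le n}E|Y_j|^r.
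\end{equation}

\begin{lemma}\label{cond}
Let $\mathbf a$ be a random element of a Polish space. Suppose that, given $\mathbf a$, the variables $Y_j$ are independent and centered, and that $\sum_jE|Y_j|^r/m_j^r<\infty$. Then there are variables $N_j$ which, given $\mathbf a$, are independent centered Gaussians with variances $E[Y_j^2\mid\mathbf a]$, such that $\sum_{j<J}(Y_j-N_j)=o(m_J)$ a.s.
\end{lemma}

\begin{proof}
Split the indices into finite intervals so that the sum of $E|Y_j|^r/m_j^r$ over the $h$-th interval is $O(2^{-h})$. Given $\mathbf a$, couple the variables $Y_j/m_j$ with Gaussians on each interval so as to minimize the left-hand side of \eqref{sak}, independently for different intervals. Optimal couplings for a continuous nonnegative cost can be chosen measurably in $\mathbf a$ \cite[Corollary 5.22]{Vil}. By \eqref{sak}, the maxima over the intervals have summable $L^r$ norms. Thus $\sum_j(Y_j-N_j)/m_j$ converges a.s., and Kronecker's lemma applies.
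\end{proof}

The next lemma is a version of the conditioning argument of \cite{BLW}.

\begin{lemma}\label{factor}
Let $\eta_0,\eta_1,\dots$ be independent random elements of Polish spaces. Let $V_j=f_j(\eta_j,\eta_{j+1})$ be centered, with $\sum_jE|V_j|^r/m_j^r<\infty$. Then there are independent centered Gaussian variables $N_j$ such that
\[
\sum_{j<3J}V_j-\sum_{j<J}N_j=o(m_{3J})\ \text{ a.s.},\qquad\Var\sum_{j<3J}V_j=\sum_{j<J}\Var N_j+R_J,
\]
where $R_J\ge0$ and $\sum_J(R_J/m_{3J}^2)^{r/2}<\infty$.
\end{lemma}

\begin{proof}
Let $\mathbf a=(\eta_{3j})_{j\ge0}$. Write $V_{3j}+V_{3j+1}+V_{3j+2}=P_j+Q_j+D_j+D_j'$, where
\begin{gather*}
P_j=E[V_{3j}\mid\eta_{3j}],\qquad Q_j=E[V_{3j+2}\mid\eta_{3j+3}],\\
D_j=V_{3j}-P_j+E[V_{3j+1}\mid\eta_{3j+1}],\qquad
D_j'=V_{3j+1}-E[V_{3j+1}\mid\eta_{3j+1}]+V_{3j+2}-Q_j.
\end{gather*}
The variable $D_j$ is a function of $(\eta_{3j},\eta_{3j+1})$ with $E[D_j\mid\mathbf a]=0$, and $E[D_j'\mid\mathbf a,\eta_{3j+1}]=0$. Therefore, given $\mathbf a$, the variables $D_j+D_j'$ are independent and centered, with variances $p_j^2+q_j^2$. Here $p_j^2=E[D_j^2\mid\mathbf a]$ depends only on $\eta_{3j}$, and $q_j^2=E[(D_j')^2\mid\mathbf a]$ depends only on $\eta_{3j+3}$.

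By Lemma~\ref{cond}, there are i.i.d.\ standard normal variables $\zeta_j,\zeta_j'$, independent of $\mathbf a$, such that
\[
\sum_{j<3J}V_j=\sum_{j<J}(P_j+p_j\zeta_j+Q_j+q_j\zeta_j')+o(m_{3J})\quad\text{a.s.}
\]
The two sums also have the same variance, because they have the same conditional mean and conditional variance given $\mathbf a$.

Put $\Theta_0=0$, $\Theta_j=Q_{j-1}+q_{j-1}\zeta_{j-1}'$ and $\Xi_j=\Theta_j+P_j+p_j\zeta_j$. The sum on the right equals $\sum_{j<J}\Xi_j+\Theta_J$. Both $\Xi_j$ and $\Theta_j$ are centered functions of $(\eta_{3j},\zeta_{j-1}',\zeta_j)$, and these triples are independent. By Jensen's inequality,
\[
\sum_j\frac{E|\Xi_j|^r+E|\Theta_j|^r}{m_{3j}^r}<\infty.
\]
In particular $\Theta_J=o(m_{3J})$ a.s. Apply Lemma~\ref{cond} to $(\Xi_j)$ with $\mathbf a$ trivial, and take $R_J=E\Theta_J^2$.
\end{proof}

The last lemma allows us to change the clock of the Brownian motion without a logarithmic loss.

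\begin{lemma}\label{clock}
Let $N_j$ be independent centered Gaussian variables with variances $v_j$. Let $A_j\in\mathbb R$ and $\ve_j\ge0$ satisfy $A_0=0$ and
\[
\sum_j\frac{|A_{j+1}-A_j|}{m_j^2}<\infty,\qquad\sum_j\Bigl(\frac{\ve_j}{m_j^2}\Bigr)^{r/2}<\infty.
\]
Put $y_J=\sum_{j<J}v_j+A_J$. Then there is a two-sided standard Brownian motion $W$ such that
\[
\sup_{|t-y_J|\le\ve_J}\Bigl|W(t)-\sum_{j<J}N_j\Bigr|=o(m_J)\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $\bar y_J=\max_{j\le J}y_j$, $z_J=\bar y_J-y_J\ge0$ and $\Delta_j=|A_{j+1}-A_j|$. Then $z_0=0$ and $z_{j+1}-z_j\le\Delta_j$. Summation by parts gives $\sum_{j<J}(z_{j+1}-z_j)/m_j^2\ge0$. Hence $\sum_j|z_{j+1}-z_j|/m_j^2\le2\sum_j\Delta_j/m_j^2$. So the numbers $\bar v_j=\bar y_{j+1}-\bar y_j\ge0$ satisfy $\sum_j|\bar v_j-v_j|/m_j^2<\infty$.

Write $N_j=\sqrt{v_j}\,\zeta_j$ with i.i.d.\ standard normal $\zeta_j$, and construct $W$ with $W(\bar y_{j+1})-W(\bar y_j)=\sqrt{\bar v_j}\,\zeta_j$. Since $(\sqrt{v_j}-\sqrt{\bar v_j})^2\le|v_j-\bar v_j|$, the series $\sum_j(\sqrt{v_j}-\sqrt{\bar v_j})\zeta_j/m_j$ converges a.s. By Kronecker's lemma,
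\[
\sum_{j<J}N_j-W(\bar y_J)=o(m_J)\quad\text{a.s.}
\]

Next, let $O_h$ be the union of the intervals $[y_J,\bar y_J]$ with $m_J\le2^h$. Every interior point of such an interval is covered by a downward step of the sequence $(y_j)$ before time $J$. Thus $\Leb O_h\le\sum_{j:\,m_j\le2^h}\Delta_j$, and so $\sum_h4^{-h}\Leb O_h<\infty$. Doob's inequality on each connected component of $O_h$ gives
\[
E\max_{J:\,m_J\le2^h}|W(\bar y_J)-W(y_J)|^2\le C\Leb O_h.
\]
Therefore $W(\bar y_J)-W(y_J)=o(m_J)$ a.s.

Finally, $E\sup_{|t-y_J|\le\ve_J}|W(t)-W(y_J)|^r\le C\ve_J^{r/2}$, and so this supremum is also $o(m_J)$ a.s.
\end{proof}

\end{document}
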